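\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\lam}{\lambda}
\newcommand{\crr}{\mathrm{cr}}
\newcommand{\nee}{\mathrm{ne}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\lds}{\mathrm{lds}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\fr}{\mathfrak}

\title{Crossings and Nestings of Partitions on Arbitrary Boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Deng, Du, Stanley and Yan proved that the crossing number and the
nesting number of set partitions have a symmetric joint distribution. We
determine exactly when this symmetry survives if the arcs are confined to an
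arbitrary set $B$. It does so, for partitions and for linked partitions, if
and only if $B$ has no dent, a configuration on three rows and three columns.
We also determine the sets $B$ on which the nesting number stochastically
dominates the crossing number. As a corollary we prove the skew shape
conjecture of Jel\'inek and Karpilovskij. Finally, the largest union of $r$
nestings of a partition stochastically dominates the largest union of $r$
crossings, and the two are equidistributed in general only for $r=1$.
\end{abstract}

\section{Introduction}

An \emph{arc} on $[n]=\{1,\dots,n\}$ is a pair $(i,j)$ with $1\le i<j\le n$.
We also picture it as the cell in row $i$ and column $j$ of an array. Arcs
$(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k$ form a \emph{$k$-crossing} if
$i_k<j_1<\dots<j_k$, and a \emph{$k$-nesting} if $i_k<j_k<\dots<j_1$. A
partition of $[n]$ is identified with the set of arcs joining consecutive
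elements of its blocks. Thus partitions are the sets of arcs with at most one
cell in each row and each column. A set of arcs with at most one cell in each
column is a \emph{linked partition}. Let $\crr(P)$ and $\nee(P)$ be the sizes
of the largest crossing and the largest nesting of $P$. Chen, Deng, Du, Stanley
and Yan \cite[Theorem~1]{CDDSY} proved that these statistics have a symmetric
joint distribution over the partitions with given sets of minimal and maximal
block elements.

A \emph{board} is any set $B$ of arcs. Up to translation this is any finite set
of cells, not necessarily convex or connected. A \emph{rectangle} is a product
$I\times J$ of two intervals, and the \emph{hull} of a set of cells is the
smallest rectangle containing it. A \emph{$B$-crossing} or \emph{$B$-nesting}
is a crossing or nesting whose hull lies in $B$. This is the convention of
\cite{Kratt,Rubey,BS}; a different one is used for non-convex boards in
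\cite{PY}. For a set or multiset $P$ of arcs of $B$, let $\crr_B(P)$ and
$\nee_B(P)$ be the sizes of its largest $B$-crossing and $B$-nesting. On the
board $\Delta_n$ of all arcs these are $\crr(P)$ and $\nee(P)$.

The symmetry has been extended to several families of boards. Krattenthaler
\cite{Kratt} treated Ferrers shapes. Rubey \cite{Rubey} treated moon
polyominoes, the convex boards whose rows are totally ordered by inclusion. For
linked partitions the symmetry was proved on $\Delta_n$ by Chen, Guo and Pang
\cite{CGP}, and it follows on stack polyominoes from work of Guo and
Poznanovi\'c \cite{GP}, and on moon polyominoes from work of Bloom and Saracino
\cite{BS}. It fails for arbitrary sets of arcs, even on Ferrers shapes
\cite{deMier}. In another direction, Jel\'inek and Karpilovskij \cite{JK}
showed that the two statistics are equidistributed on the skew shapes that
avoid a certain ``dented'' shape, and they conjectured an inequality for all
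skew shapes.

Here we settle both the symmetry and the inequality for all boards. The
obstruction is the dented shape of \cite{JK}, in the following form.

\begin{definition}
A \emph{dent} of $B$ consists of three cells $e_a=(i_a,j_a)$, with
$i_1<i_2<i_3$ and $j_1,j_2,j_3$ strictly monotone, such that the hulls of
$\{e_1,e_2\}$ and of $\{e_2,e_3\}$ lie in $B$, while
$(i_1,j_3)\notin B$ and $(i_3,j_1)\notin B$. The dent is \emph{increasing} or
\emph{decreasing} according as $j_1,j_2,j_3$ is.
\[
\begin{array}{c|ccc}
 & j_1&j_2&j_3\\ \hline
i_1&e_1&\circ& \\
i_2&\circ&e_2&\circ\\
i_3& &\circ&e_3
\end{array}
\]
\end{definition}

For $S,T\subseteq[n]$, let $P_B(S,T)$ be the set of linked partitions
$P\subseteq B$ whose empty columns are those in $S$ and whose empty rows are
those in $T$. If $|S|=|T|$, these are just the partitions $P\subseteq B$ with
minimal block elements $S$ and maximal block elements $T$.

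\begin{theorem}\label{thm1}
For any board $B$ the following are equivalent.
\begin{enumerate}
\item[(a)] $B$ has no dent.
\item[(b)] For all $S,T\subseteq[n]$,
\[
\sum_{P\in P_B(S,T)}x^{\crr_B(P)}y^{\nee_B(P)}
=\sum_{P\in P_B(S,T)}x^{\nee_B(P)}y^{\crr_B(P)}.
\]
\item[(c)] For all $S,T$ with $|S|=|T|$, the statistics $\crr_B$ and $\nee_B$
are equidistributed over $P_B(S,T)$.
\end{enumerate}
\end{theorem}

The rows $i_1$ and $i_3$ of a dent are incomparable under inclusion. So
Theorem~\ref{thm1} contains all the symmetry theorems just mentioned, and it
shows that convexity is not needed for them. It also covers boards with
incomparable rows, such as the dent-free skew shapes of \cite{JK}. For
partitions our bijection does more: it conjugates the RSK shape in every
maximal rectangle of $B$ (Theorem~\ref{family}).

When all dents point the same way, an inequality remains.

\begin{theorem}\label{thm2}
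Let $B$ be a board with no decreasing dent, and let $k\ge1$. Then
\begin{equation}\label{ineq}
\#\{G\in\mathcal G:\nee_B(G)<k\}\le\#\{G\in\mathcal G:\crr_B(G)<k\}
\end{equation}
for each of the following classes $\mathcal G$:
\begin{enumerate}
\item[(i)] $P_B(S,T)$, for any $S$ and $T$;
\item[(ii)] the multisets of arcs of $B$ with given row sums and column sums;
\item[(iii)] the sets of arcs of $B$ with given row sums.
\end{enumerate}
Conversely, if $B$ has a decreasing dent, then \eqref{ineq} fails for $k=2$ and
some $P_B(S,T)$ with $|S|=|T|$.
\end{theorem}

Reversing the order of the columns exchanges the two kinds of dents and the two
statistics. Hence \eqref{ineq} is an equality on boards without dents. For moon
polyominoes this equality is due to Rubey \cite{Rubey}, extending results of
Jonsson and Welker \cite{JW}.

Call $B$ \emph{skew} if it contains the hull of every $2$-nesting of its arcs.
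Skew shapes in the usual sense are skew boards, and so are $\Delta_n$ and the
bands $\{(i,j)\in\Delta_n:a\le j-i\le b\}$. A skew board has no decreasing
dent. It contains the hull of a chain as soon as it contains the $k\times k$
submatrix spanned by the chain. Write $\iota_k=12\cdots k$ and
$\delta_k=k\cdots21$. Part (i) now gives the \emph{skew shape conjecture} of
\cite{JK}, which was known for $k\le2$ (see \cite{BP,JK}).

\begin{cor}\label{skew}
For every $k$, every skew shape has at least as many transversals avoiding
$\iota_k$ as transversals avoiding $\delta_k$. \quad$\Box$
\end{cor}

Part (iii) gives the same for $01$-fillings, where the case $k=2$ is in
\cite{JK}. The motivation for the conjecture was the first statement of the
next corollary, in which $\ominus$ is the skew sum of permutations.

\begin{cor}\label{patterns}
For all permutations $\alpha,\beta$ and all $n,k$, at least as many permutations
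of $[n]$ avoid $\alpha\ominus\iota_k\ominus\beta$ as avoid
$\alpha\ominus\delta_k\ominus\beta$. Every layered pattern is avoided by at
least as many permutations of $[n]$ as the increasing pattern of the same
length.
\end{cor}

The paper \cite{CDDSY} also introduces the largest number $\crr_r(P)$ of arcs
in a union of $r$ crossings, and its analogue $\nee_r(P)$. It computes $\nee_r$
by Greene's theorem and asks about $\crr_r$. We give no formula for $\crr_r$,
but we can compare the two distributions. Define $\crr_{B,r}$ and $\nee_{B,r}$
in the same way from $B$-crossings and $B$-nestings.

\begin{theorem}\label{thm3}
Let $B$ be a skew board. For all $S,T$ and all $r,t\ge1$,
\[
\#\{P\in P_B(S,T):\crr_{B,r}(P)\ge t\}\le\#\{P\in P_B(S,T):\nee_{B,r}(P)\ge t\}.
\]
For every $r\ge2$, strictly fewer complete matchings on $[6r+4]$ satisfy
$\crr_r\ge3r$ than $\nee_r\ge3r$.
\end{theorem}

Section~\ref{sec2} constructs a bijection that exchanges crossings and nestings
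inside one rectangle. Section~\ref{sec3} composes such bijections to prove
Theorem~\ref{thm1}. Section~\ref{sec4} proves Theorem~\ref{thm2} and
Corollary~\ref{patterns} by means of Gr\"obner bases, and Section~\ref{sec5}
proves Theorem~\ref{thm3}.

\section{A Bijection for a Single Rectangle}\label{sec2}

We use the standard facts on the RSK algorithm, Knuth equivalence and jeu de
taquin; see \cite[Chapter~7 and Appendix~1]{EC2}. Let $\lis(w)$ and $\lds(w)$
be the lengths of the longest strictly increasing and strictly decreasing
subsequences of a word $w$.

For a linked partition $F$ and a rectangle $R\subseteq\Delta_n$, let $w(F,R)$
be the word that lists the rows of the cells of $F\cap R$ from left to right.
Its strictly increasing subsequences are the crossings of $F\cap R$, and its
strictly decreasing subsequences are the nestings. We treat two cases side by
side.
\begin{enumerate}
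\item[(P)] The \emph{admissible} sets are the partitions, $s(F,R)$ is the RSK
shape of $w(F,R)$, and the \emph{conjugate} $s^*$ is the conjugate shape.
\item[(L)] The \emph{admissible} sets are the linked partitions, $s(F,R)$ is
the pair $(\lis,\lds)$ of $w(F,R)$, and the \emph{conjugate} $s^*$ is the
reversed pair.
\end{enumerate}
Case (P) is more elementary and suffices for ordinary partitions.

Let $R=I\times J$. The \emph{row profile} of $F$ on $R$ is the function
$I_0\mapsto s(F,I_0\times J)$ on the subintervals of $I$. The \emph{column
profile} is the function $J_0\mapsto s(F,I\times J_0)$ on the subintervals of
$J$. The profiles tell us in particular which rows and columns of $F\cap R$ are
empty.

\begin{lemma}\label{glue}
Let $H\subseteq R$ be rectangles, and let $F,F'$ be admissible sets that agree
on $R\setminus H$. If $H$ and $R$ have the same rows, and $F,F'$ have the same
row profile on $H$, then they have the same row profile on $R$. The same holds
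with columns in place of rows.
\end{lemma}

\noindent{\bf Proof.} Let $R=I\times J$ and fix an interval $I_0\subseteq I$.

In case (P), the words of $F$ and $F'$ on $I_0\times J$ are $uvw$ and $uv'w$,
where $v,v'$ come from $H$. The restrictions of $v$ and $v'$ to each initial
segment of $I_0$ have equal shapes, so $v$ and $v'$ have the same insertion
tableau. They are therefore Knuth equivalent, and so are $uvw$ and $uv'w$.

In case (L), let $C$ be a crossing of $F$ in $I_0\times J$. Its cells in $H$
form a consecutive part $C_0$ of $C$. If $C_0\ne\emptyset$, let $I_1$ be the
smallest interval containing its rows. Then $F'$ has a crossing of size $|C_0|$
in the rows $I_1$ of $H$, and this crossing can replace $C_0$ in $C$. The same
applies to nestings, and with $F$ and $F'$ exchanged.

For columns, note that a permutation and its inverse have the same shape, and
that the second argument is valid for arbitrary sets of cells. \quad$\Box$

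\begin{lemma}\label{one}
For every rectangle $R\subseteq\Delta_n$ there is a bijection $\tau_R$ on
admissible sets that changes nothing outside $R$ and conjugates both profiles
on $R$.
\end{lemma}

In case (L) we need $K$-theoretic jeu de taquin, due to Thomas and Yong
\cite{TY}. An \emph{increasing tableau} has strictly increasing rows and
columns. A \emph{slide} puts dots in some inner corners of a skew increasing
tableau. Then, for $b=1,2,\dots$ in turn, it replaces each dot adjacent to an
entry $b$ by $b$, and each $b$ adjacent to a dot by a dot. At the end the dots
are erased. We use two known results.
\begin{enumerate}
\item[(K1)] A slide does not change $\lis$ or $\lds$ of the restriction of the
row reading word to any interval of letters. (See \cite{TY,BuS}; this
combines Facts 2.2, 2.3 and 2.12 of \cite{BS}.)
\item[(K2)] (Bloom and Saracino \cite[Lemma~2.9 and Theorem~2.14]{BS}.) There
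is a bijection $w\mapsto(\mathcal W(w),\mathcal M(w))$ from the words of length
$\ell$ onto $\bigsqcup_\lam \mathrm{Inc}(\lam)\times\mathcal X_{\ell,\lam}$.
Here $\mathrm{Inc}(\lam)$ is the set of all increasing tableaux of straight
shape $\lam$, and $\mathcal X_{\ell,\lam}$ is a certain set of skew tableaux.
The tableau $\mathcal W(w)$ is obtained by slides from the antidiagonal tableau
with reading word $w$. If $\mathcal M(u)=\mathcal M(w)$, then $u$ and $w$ have
the same $\lis$ and $\lds$ on every interval of positions.
\end{enumerate}

\noindent{\bf Proof of Lemma~\ref{one}.} We keep the occupied rows and columns
of $F\cap R$ fixed. It then suffices to find a bijection $\tau$ on the words of
length $\ell$ with set of letters $[m]$ that conjugates $s$ on every interval
of letters and on every interval of positions.

In case (P), $w$ is a permutation, with RSK tableaux $(A,Q)$. Let $\tau w$ have
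the transposed tableaux $(A^t,Q^t)$. The restriction of $w$ to an interval of
letters has as insertion tableau the rectification of the corresponding skew
subtableau of $A$. Jeu de taquin on standard tableaux commutes with
transposition, which proves the claim for letters. For positions apply the same
argument to $w^{-1}$.

In case (L) we first recall $K$-evacuation \cite[\S4]{TY}. Let $W=W_0$ be an
increasing tableau of straight shape with set of entries $[m]$. Obtain $W_a$
from $W_{a-1}$ by erasing the entry $a$, which occupies the top left cell, and
sliding into that cell. For $0\le a\le b\le m$ let $\lam^{a,b}$ be the shape
formed by the entries $\le b$ of $W_a$. By (K1), the first row and first column
of $\lam^{a,b}$ have as lengths the $\lis$ and $\lds$ of the reading word of
$W$ restricted to $[a+1,b]$.

Consider the slide producing $W_a$, just before the entries $b+1$ move. The
dots fill $\lam^{a-1,b}/\lam^{a,b}$, and the entries $b+1$ fill
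$\lam^{a-1,b+1}/\lam^{a-1,b}$. The next step exchanges the two labels in each
connected component of $\lam^{a-1,b+1}/\lam^{a,b}$ that has more than one cell.
So we have the following local rule: $\lam^{a,b+1}$ and $\lam^{a-1,b}$ differ
exactly in the isolated cells of $\lam^{a-1,b+1}/\lam^{a,b}$. Together with
$\lam^{a,a}=\emptyset$, the rule determines the array from the shapes
$\lam^{0,b}$.

The reflected array $(\lam^{m-b,m-a})$ obeys the same rule. Each
$\lam^{a-1,m}/\lam^{a,m}$ is the final position of the dots in a slide, hence a
nonempty set of nonadjacent cells. The reflected array therefore belongs to an
increasing tableau $\ev(W)$ with the same shape and the same set of entries as
$W$. Thus $\ev$ is an involution, and $\ev(W)$ has the same $\lis$ and $\lds$
on the letters $[a,b]$ as $W$ has on $[m+1-b,m+1-a]$.

By (K1), $\mathcal W(w)$ and $w$ have the same set of letters. By (K2) there is
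a word $w'$ corresponding to $(\ev\,\mathcal W(w),\mathcal M(w))$. It has the
same $\lis$ and $\lds$ as $w$ on every interval of positions, and its values on
intervals of letters are those of $w$ reflected. Let $\tau w$ be obtained from
$w'$ by replacing each letter $x$ by $m+1-x$. This undoes the reflection and
exchanges $\lis$ with $\lds$ everywhere. \quad$\Box$

\begin{example}
In case (L), for $w=1231$ we have $w'=1232$ and $\tau w=3212$. On the letters
$\{2,3\}$ the word $23$ becomes $322$, and on the last three positions $231$
becomes $212$.
\end{example}

\section{Boards without Dents}\label{sec3}

Order rectangles by setting $I\times J\preceq I'\times J'$ if $I\subseteq I'$
and $J\supseteq J'$. The idea of changing a filling one rectangle at a time,
while preserving Knuth classes, comes from Rubey \cite{Rubey}. The order
$\preceq$ is the ``horizontal crossing'' relation that Dauvergne \cite{Dau}
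uses to prove shift invariance in last passage percolation.

\begin{theorem}\label{family}
Let $\mathcal R$ be a family of rectangles in $\Delta_n$, any two of which are
disjoint or comparable. In both cases (P) and (L) there is a bijection $\Phi$
on admissible sets such that
\[
s(\Phi F,R)=s(F,R)^*\qquad\text{for all }R\in\mathcal R.
\]
It preserves the empty rows and columns, and changes nothing outside
$\bigcup\mathcal R$.
\end{theorem}

\noindent{\bf The Bijection $\Phi$.} List the rectangles as
$R_t=I_t\times J_t$, $1\le t\le m$, along a linear extension of $\preceq$. If
$u<t$ and $R_u$ meets $R_t$, then $R_u\preceq R_t$, so
$R_u\cap R_t=I_u\times J_t$. Two such strips of $R_t$ are disjoint or one
contains the other, since $I_u\times J_t$ can meet $I_v\times J_t$ only if
$R_u$ and $R_v$ are comparable. Let $\mathcal H_t$ be the set of those strips
that are maximal under inclusion. They are pairwise disjoint. Put $F_0=F$ and
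\[
F_t'=\Bigl(\prod_{H\in\mathcal H_t}\tau_H\Bigr)F_{t-1},\qquad
F_t=\tau_{R_t}F_t',\qquad \Phi F=F_m.
\]

\noindent{\bf Proof of Theorem~\ref{family}.} The map $\Phi$ is a composition
of bijections from Lemma~\ref{one}, so only the statement about $s$ needs
proof. We argue in two steps.

{\bf Step 1.} \emph{The column profile of $F_t$ on $R_t$ is conjugate to that
of $F$.}

We use induction on $t$. Let $H\in\mathcal H_t$, say $H=R_v\cap R_t$, and let
$u<t$ be the largest index such that $R_u$ meets $H$. Then $u\ge v$ and $R_u$
meets $R_v$, so $I_v\subseteq I_u$. By maximality $H=I_u\times J_t$. Thus $H$
consists of an interval of full columns of $R_u$, and $F_{t-1}$ agrees with
$F_u$ on $H$. By induction, the column profile of $F_{t-1}$ on $H$ is conjugate
to that of $F$. Hence $F_t'$ and $F$ have the same column profile on $H$.

The sets $F_t'$ and $F$ agree on the part of $R_t$ outside the strips of
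$\mathcal H_t$. Pass from $F\cap R_t$ to $F_t'\cap R_t$ one strip at a time.
The intermediate sets are admissible, since each strip consists of full rows of
$R_t$ and keeps its occupied columns. By Lemma~\ref{glue}, $F_t'$ and $F$ have
the same column profile on $R_t$. Finally $\tau_{R_t}$ conjugates this profile.

{\bf Step 2.} \emph{For $u<t$, the sets $F_t$ and $F_{t-1}$ have the same row
profile on $R_u$.}

They agree outside $R_t$, so we may assume that $R_u$ meets $R_t$. Then
$R_u\cap R_t=I_u\times J_t$ is an interval of full rows of some
$H\in\mathcal H_t$, and also of $R_t$. The row profile on $I_u\times J_t$ is
conjugated once by $\tau_H$ and once by $\tau_{R_t}$, so it does not change.
Now apply Lemma~\ref{glue} to $I_u\times J_t\subseteq R_u$.

Step 2 gives $s(F_m,R_t)=s(F_t,R_t)$, and Step 1 gives
$s(F_t,R_t)=s(F,R_t)^*$. \quad$\Box$

\medskip
A \emph{maximal rectangle} of $B$ is a rectangle in $B$ that is maximal under
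inclusion. Say that an interval $I$ \emph{precedes} $I'$ if
$\min I<\min I'\le\max I<\max I'$.

\begin{lemma}\label{dent}
Let $R,R'$ be maximal rectangles of $B$ that meet and are incomparable. After
exchanging them if necessary, $R=I\times J$ and $R'=I'\times J'$ with $I$
preceding $I'$. Moreover, either $J$ precedes $J'$ and $B$ has an increasing
dent, or $J'$ precedes $J$ and $B$ has a decreasing dent.
\end{lemma}

\noindent{\bf Proof.} If $I\subseteq I'$, then $I\times(J\cup J')\subseteq B$,
so $J'\subseteq J$ by maximality and $R\preceq R'$. In the same way, any
containment between $I$ and $I'$, or between $J$ and $J'$, makes the rectangles
comparable. So we may assume that $I$ precedes $I'$ and, by reflection, that
$J$ precedes $J'$.

Put $i_3=\max I+1\in I'$ and $j_3=\max J+1\in J'$. Since $R$ is maximal, there
are $i_1\in I$ and $j_1\in J$ with $(i_1,j_3)\notin B$ and $(i_3,j_1)\notin B$.
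Necessarily $i_1\notin I'$ and $j_1\notin J'$. Any $(i_2,j_2)\in R\cap R'$
completes an increasing dent. \quad$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm1}.} Suppose that $B$ has no dent. By
Lemma~\ref{dent}, Theorem~\ref{family} applies to the maximal rectangles of
$B$, and $\Phi$ permutes each set $P_B(S,T)$. Now $\crr_B(P)$ and $\nee_B(P)$
are the maxima of $\lis(w(P,R))$ and $\lds(w(P,R))$ over these rectangles.
Hence $\Phi$ exchanges them. (In case (P), $\lis$ and $\lds$ are the lengths of
the first row and column of the shape.) This proves (b), which implies (c).

Suppose that $B$ has a dent. Choose $S,T$ so that the occupied rows are
$i_1,i_2,i_3$ and the occupied columns are $j_1,j_2,j_3$. Then $P_B(S,T)$
consists of
\[
\{e_1,e_2,e_3\},\qquad\{(i_1,j_2),(i_2,j_1),e_3\},\qquad
\{e_1,(i_2,j_3),(i_3,j_2)\}.
\]
For an increasing dent the values of $(\crr_B,\nee_B)$ are $(2,1),(1,2),(1,2)$.
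For a decreasing dent they are $(1,2),(2,1),(2,1)$. So (c) fails. This also
proves the last statement of Theorem~\ref{thm2}. \quad$\Box$

\section{Boards with Dents of One Kind}\label{sec4}

We now compare two initial ideals of one determinantal ideal. Jonsson and
Welker \cite{JW} obtained equalities in this way for triangular and stack
shapes. Khoroshkin \cite{Kh} has recently used the two extreme terms of a
determinant to reprove the theorem of Backelin, West and Xin \cite{BWX} on
Ferrers shapes. For an inequality, the minors need to be a Gr\"obner basis for
only one of the two orders.

Let $X=(x_{ij})$ be an $n\times n$ matrix of variables. A multiset $G$ of cells
corresponds to a monomial $x^G$. For a set $D$ of cells, let $\cc[D]$ be the
polynomial ring in the variables of $D$. Order the variables row by row,
reading each row from left to right or from right to left. This gives two
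lexicographic term orders. The leading monomial of every minor is its diagonal
in the first order and its antidiagonal in the second. We denote the
corresponding initial ideals by $\ini_{\crr}$ and $\ini_{\nee}$.

The next result is known. The case $r=1$ is due to Narasimhan \cite{Nar} (see
also Sturmfels \cite{Stu}), and the general case to Bruns and Conca \cite{BC}.
We include a short proof.

\begin{prop}\label{generic}
Let $\fr j_{r,t}\subseteq\cc[X]$ be generated by the products of at most $r$
minors of total size $t$. Then $\ini_{\nee}\fr j_{r,t}$ is generated by the
products of at most $r$ antidiagonals of total size $t$.
\end{prop}

\noindent{\bf Proof.} These products clearly lie in the initial ideal. Use the
Cauchy decomposition $\cc[X]=\bigoplus_\lam U_\lam\otimes V_\lam$ into
irreducible $GL_n\times GL_n$-modules. The minors of size $a$ span the summand
with $\lam=(1^a)$. By Pieri's rule, every $\lam$ occurring in $\fr j_{r,t}$
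contains a partition of $t$ with at most $r$ columns, so
$\lam_1'+\dots+\lam_r'\ge t$. Hence the dimension of $\fr j_{r,t}$ in each
degree is at most the number of monomials of that degree whose RSK shape
satisfies this inequality. By Greene's theorem \cite{Greene}, these monomials
are exactly the multiples of the stated products. \quad$\Box$

\medskip
If $D$ is a skew board, then the $k$-minors lying in $D$ form a Gr\"obner basis
for the antidiagonal order. Indeed, by Proposition~\ref{generic}, the leading
monomial of a nonzero element of the ideal they generate in $\cc[D]$ is
divisible by an antidiagonal of size $k$. This antidiagonal lies in $D$, hence
so does its minor. We extend this as follows. For $k=2$ compare Qureshi's
criterion for polyomino ideals \cite[Theorem~4.1]{Qur}.

\begin{prop}\label{gb}
If $B$ has no decreasing dent, then the $k$-minors whose hulls lie in $B$ form
a Gr\"obner basis for the antidiagonal order.
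\end{prop}

\noindent{\bf Proof.} By Buchberger's criterion it suffices to show that any
two of these minors, $f$ and $g$, belong to a subset that is a Gr\"obner basis
of the ideal it generates. Choose maximal rectangles $R=I\times J$ and
$R'=I'\times J'$ of $B$ containing $f$ and $g$. By Lemma~\ref{dent} there are
three cases, up to exchanging $R$ and $R'$.

1. The rectangles are disjoint. Then $f$ and $g$ have coprime leading
monomials, and $\{f,g\}$ is a Gr\"obner basis.

2. $I$ precedes $I'$ and $J$ precedes $J'$. Then $R\cup R'$ is a skew board.
The $k$-minors lying in it form a Gr\"obner basis, and their hulls lie in $B$.

3. $R\preceq R'$. Work in
$\cc[I'\times J]=\bigoplus_\lam U_\lam\otimes V_\lam$, where row operations act
on $U_\lam$ and column operations on $V_\lam$. Let $\fr p$ and $\fr q$ be
generated by the $k$-minors of $R$ and of $R'$. Each of these two sets of
minors is a Gr\"obner basis. Since $\fr p$ is stable under column operations
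and $\fr q$ under row operations, there are subspaces $A_\lam,C_\lam$ with
\[
\fr p=\bigoplus_\lam A_\lam\otimes V_\lam,\qquad
\fr q=\bigoplus_\lam U_\lam\otimes C_\lam.
\]
RSK sends a monomial to a pair of semistandard tableaux of equal shape, a row
tableau with entries in $I'$ and a column tableau with entries in $J$. Knuth
equivalence is preserved by restriction to the interval $I$, and it preserves
$\lds$. So membership of a monomial in $\ini_{\nee}\fr p$ depends only on its
row tableau. Let $a_\lam$ be the number of such row tableaux of shape $\lam$.
The Hilbert series of $\fr p$ and $\ini_{\nee}\fr p$, graded by columns, are
$\sum(\dim A_\lam)s_\lam$ and $\sum a_\lam s_\lam$, where $s_\lam$ is the Schur
polynomial in $|J|$ variables. They are equal, so $\dim A_\lam=a_\lam$.

Likewise, membership in $\ini_{\nee}\fr q$ depends only on the column tableau,
and there are $\dim C_\lam$ such column tableaux of shape $\lam$. Therefore, in
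each degree $d$,
\[
\dim(\fr p\cap\fr q)_d=\sum_{\lam\vdash d}\dim A_\lam\dim C_\lam
=\dim(\ini_{\nee}\fr p\cap\ini_{\nee}\fr q)_d .
\]
It follows that $\fr p+\fr q$ and $\ini_{\nee}\fr p+\ini_{\nee}\fr q$ have the
same Hilbert function. So the $k$-minors of $R$ and $R'$ together form a
Gr\"obner basis. \quad$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm2}(i) and (ii).} Let
$\fr a\subseteq\cc[B]$ be generated by the minors of Proposition~\ref{gb}. Let
$\fr c$ and $\fr n$ be generated by the monomials of the $B$-crossings and of
the $B$-nestings of size $k$. Then
\begin{equation}\label{two}
\ini_{\nee}\fr a=\fr n,\qquad \ini_{\crr}\fr a\supseteq\fr c.
\end{equation}
The ideal $\fr a$ is homogeneous for the grading by row sums and column sums.
In a given multidegree, the monomials outside $\fr n$ are a basis of
$\cc[B]/\fr a$, and the monomials outside $\fr c$ span it. This is (ii). The
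set $P_B(S,T)$ is a disjoint union of classes of type (ii), so (i) follows.
\quad$\Box$

\medskip
Part (iii) does not follow from an inequality of Hilbert functions alone. We
first cut by generic linear forms, as in Kalai's symmetric algebraic shifting
\cite{Kalai}. Step 1 below is a form of a result of Conca \cite{Conca}.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm2}(iii).} Let $d=(d_i)$ be the given row
sums and $N=\{i:d_i>0\}$. All vectors below lie in $\mathbb N^N$, and $e>p$
means $e_i>p_i$ for all $i\in N$. A subscript $e$ denotes the component of
degree $e_i$ in each row $i\in N$ and degree $0$ in the other rows. Let
$\fr l_p$ be generated by $p_i$ generic linear forms in the variables of row
$i$, for each $i\in N$. For an ideal $\fr b$ that is homogeneous in each row,
put
\[
h(\fr b;p,e)=\dim\bigl(\cc[B]/(\fr b+\fr l_p)\bigr)_e .
\]
This is the least value over all choices of the linear forms. For a squarefree
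monomial ideal $\fr m$, put
\[
c(\fr m;p,e)=[y^e]\sum_G\ \prod_{i\in N}y_i^{\rho_i(G)}(1-y_i)^{p_i-\rho_i(G)}.
\]
Here $G$ runs over the subsets of $B$ in the rows $N$ with $x^G\notin\fr m$,
and $\rho_i(G)$ is the number of cells of $G$ in row $i$. If $e>p$, then a set
$G$ with some $\rho_i(G)\le p_i$ contributes $0$. In particular,
$c(\fr m;d-\mathbf 1,d)$ counts the sets $G$ with row sums $d$ and
$x^G\notin\fr m$.

{\bf Step 1.} \emph{For any term order,
$h(\fr b;p,e)\le h(\ini\,\fr b;p,e)$.}

Choose a basis of $\fr b_e$ with distinct leading monomials, and weights
$\omega$ on the variables that make each leading monomial strictly the heaviest
in its basis element. Substitute $z^{\omega(x)}x$ for each variable $x$. As
$z\to\infty$ the basis elements, suitably scaled, tend to their leading
monomials. So for large $z$ they span, together with $(\fr l_p)_e$, a space of
dimension at least $\dim(\ini\,\fr b+\fr l_p)_e$. Undoing the substitution only
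replaces the linear forms by other linear forms in the same rows.

{\bf Step 2.} \emph{If $\fr m$ is a squarefree monomial ideal and $e>p$, then
$h(\fr m;p,e)\le c(\fr m;p,e)$.}

In a monomial with support $G$, call the first $\min(p_i,\rho_i(G))$ variables
of $G$ in each row $i$ its \emph{pivots}. By genericity, each pivot is
congruent modulo $\fr l_p$ to a linear combination of variables in its row that
are not pivots. If a pivot has exponent at least $2$, substitute this
combination for one of its factors. Every resulting monomial has larger
support, or has the same support and smaller total degree in the pivots. Hence
the quotient is spanned by the monomials outside $\fr m$ all of whose pivots
have exponent $1$. For $e>p$, the number of these with support $G$ and degree
$e$ is the contribution of $G$ to $c(\fr m;p,e)$.

{\bf Step 3.} \emph{If $e>p$, then $h(\fr a;p,e)=c(\fr n;p,e)$.}

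The inequality $\le$ follows from \eqref{two} and Steps 1 and 2. For $p=0$
there is equality, as $\fr a$ and $\fr n$ have the same Hilbert series. Let
$\epsilon_i$ be a unit vector and $e>p+\epsilon_i$. By induction on $\sum p_i$,
\begin{align*}
h(\fr a;p+\epsilon_i,e)&\ge h(\fr a;p,e)-h(\fr a;p,e-\epsilon_i)\\
&=c(\fr n;p,e)-c(\fr n;p,e-\epsilon_i)=c(\fr n;p+\epsilon_i,e).
\end{align*}

Finally take $p=d-\mathbf 1$ and $e=d$. The three steps and \eqref{two} give
\[
c(\fr n;p,e)=h(\fr a;p,e)\le h(\ini_{\crr}\fr a;p,e)\le h(\fr c;p,e)
\le c(\fr c;p,e),
\]
which is \eqref{ineq}. \quad$\Box$

\medskip
\noindent{\bf Proof of Corollary~\ref{patterns}.} That the first statement
follows from Corollary~\ref{skew} is noted in \cite{JK}; we supply the
argument. Draw a permutation $\pi$ as the points $(i,\pi(i))$ in the plane.
Call a cell \emph{white} if there is an occurrence of $\alpha$ strictly to its
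northwest and one of $\beta$ strictly to its southeast. After translation the
white cells form a skew board $B$. The permutation contains
$\alpha\ominus\iota_k\ominus\beta$ exactly when its white points contain a
$B$-crossing of size $k$. It contains $\alpha\ominus\delta_k\ominus\beta$
exactly when they contain a $B$-nesting of size $k$.

If an occurrence of $\alpha$ uses a white point, then another occurrence lies
strictly northwest of that point, and similarly for $\beta$. So every white
cell has witnesses with no white points. It follows that $B$ does not change
when the white points are rearranged within $B$, in the same rows and columns.
Group the permutations by their non-white points and their board $B$, and apply
Theorem~\ref{thm2}(i) to each group.

Taking complements, we see that replacing a layer of a layered pattern by an
increasing run of the same length cannot increase the number of avoiders. Do
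this for every layer. \quad$\Box$

\medskip
\textsc{Remark.} Our proof of Theorem~\ref{thm2} gives no explicit injection.
One might hope for a joint version, namely a bijection $\Psi$ of $P_B(S,T)$
with $\crr_B(P)\le\nee_B(\Psi P)$ and $\crr_B(\Psi P)\le\nee_B(P)$. This is
false even for skew boards. Let $B$ be $[1,4]\times[5,8]$ without $(1,8)$ and
$(4,5)$. The matching $\{(1,5),(2,6),(3,7),(4,8)\}$ has
$(\crr_B,\nee_B)=(3,1)$. A $B$-nesting of size $3$ must be the antidiagonal of
$[1,3]\times[5,7]$ or of $[2,4]\times[6,8]$. In a complete matching, its middle
arc forms a $B$-crossing with the remaining arc. So no complete matching has
$\nee_B\ge3$ and $\crr_B\le1$.

\section{A Variant: Unions of Crossings and Nestings}\label{sec5}

By \cite[Corollary~9]{CDDSY}, the numbers $\nee_r(P)$ are the partial sums of
an integer partition. No such description exists for $\crr_r(P)$, as the
following example shows.

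\begin{example}
In the matching $\{(1,3),(2,8),(4,10),(5,7),(6,12),(9,11)\}$ the three long
arcs form a $3$-crossing, and each short arc crosses only one long arc, a
different one in each case. Hence $(\crr_1,\crr_2,\crr_3)=(3,4,6)$, which is
not concave.
\end{example}

\noindent{\bf Proof of Theorem~\ref{thm3}.} Let $V$ be the span of the
monomials $x^P$ with $P\in P_B(S,T)$. If $\crr_{B,r}(P)\ge t$, choose at most
$r$ disjoint $B$-crossings of $P$ of total size $t$. In $x^P$, replace each of
them by the minor of which it is the diagonal. This gives an element of
$V\cap\fr j_{r,t}$ with leading monomial $x^P$ in the diagonal order. So the
left side of the inequality is at most $\dim(V\cap\fr j_{r,t})$.

This dimension is also the number of leading monomials of $V\cap\fr j_{r,t}$ in
the antidiagonal order. By Proposition~\ref{generic}, each of them is some
$x^P$ where $P$ contains at most $r$ disjoint nestings of total size $t$. They
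are $B$-nestings because $B$ is skew. This proves the inequality.

For strictness it now suffices to find one pair $(S,T)$ on $\Delta_{6r+4}$,
describing complete matchings, for which the inequality is strict at $t=3r$. We
specify it by the word of left endpoints $U$ and right endpoints $D$:
\[
(U^3DU^2D^2UD^3)\,(U^2D^2)\,(U^3D^3)^{r-2}.
\]
A matching of this type has $3r+2$ arcs. It splits into a matching $M$ with six
arcs, a matching $Q$ with two arcs, and $r-2$ matchings with three arcs. Every
crossing or nesting lies in one of these parts, and
$\crr(M),\nee(M)\le4$.

Suppose that $M$ is a union of two crossings, or of two nestings. The arc
ending at $4$ and the arc starting at $9$ lie in different ones. The arcs of
the first must start before $4$, and those of the second must end after $9$. So
each has three arcs. The first joins $\{1,2,3\}$ to $\{4,7,8\}$, and the second
joins $\{5,6,9\}$ to $\{10,11,12\}$. Thus $M$ is, respectively,
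\begin{align*}
M_c&=\{(1,4),(2,7),(3,8),(5,10),(6,11),(9,12)\},\\
M_n&=\{(1,8),(2,7),(3,4),(5,12),(6,11),(9,10)\}.
\end{align*}
Note that $\crr(M_c)=4$, whereas $\nee(M_n)=3$.

If $r$ crossings cover at least $3r$ arcs, then each of the last $r-2$ parts
contains one of them. The first two parts must supply at least six arcs, which
takes the two remaining crossings, and these cover at most six. Hence
$\crr_r\ge3r$ holds exactly when the last $r-2$ parts are $3$-crossings and
either $M=M_c$, or $\crr(M)=4$ and $Q$ is a crossing. The same holds for
nestings, with $M_n$ in place of $M_c$.

By Theorem~\ref{thm1}, the number $\nu$ of choices of $M$ with $\crr(M)=4$
equals the number with $\nee(M)=4$. Separating the two choices of $Q$, we find
$\nu+1$ matchings with $\crr_r\ge3r$, and $(\nu+1)+1$ matchings with
$\nee_r\ge3r$. \quad$\Box$

\end{document}
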